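# Capacity-Achieving Non-Malleable Codes for Interleaved and Affine Tampering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit binary non-malleable codes of optimal rate against interleaved split-state tampering. In this model two adversaries divide the positions of a codeword between themselves, in a way unknown to the encoder and decoder, and each tampers arbitrarily with what it sees. If neither sees more than a fraction $\alpha\ge 1/2$ of the positions, the capacity is $1-\alpha$. Earlier explicit codes had polynomially small rate. Our codes have rate $1-\alpha-o(1)$ and error $2^{-k^{\Omega(1)}}$ on $k$-bit messages. They also tolerate limited communication between the adversaries, followed by an arbitrary affine map. For affine tampering alone, where only an unspecified constant rate was known, we obtain rate $1-o(1)$. Encoding and decoding take polynomial time, and security is unconditional.

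## I. Introduction

Alice stores an encoding of a message in $n$ bits of memory, and Bob reads it later. In between, two adversaries, Left and Right, each take half of the positions and rewrite them arbitrarily. Alice and Bob do not know which positions belong to which adversary. Since the whole memory may be overwritten, Bob can neither correct nor detect all tampering. He can still ask for *non-malleability*: what he decodes should be either Alice's message or something unrelated to it.

Non-malleable codes were introduced by Dziembowski, Pietrzak and Wichs [1]. Cheraghchi and Guruswami [2] studied their capacity. Their results give capacity $1-\alpha$ when the larger of the two parts has $\alpha n$ positions, whether or not the partition is known, but the codes attaining it are inefficient. Explicit codes of rate approaching one are known for bit-wise tampering [3] and for bit-wise tampering combined with permutations [4]. For two halves *known in advance*, a long line of work including [5] led to rate $1/3$ [6], and to constant rate with exponentially small error [7].

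Our subject is the unknown partition, called *interleaved* tampering. Explicit codes for it were asked for in [3]. Chattopadhyay and Li [8] gave the first ones, with rate $n^{-\Omega(1)}$, and also allowed a linear map to follow the tampering. To our knowledge no better rate has been published. For the related class of *affine* tampering, the first explicit codes also had polynomially small rate [9]. Li [7] improved this to a constant, and Li and Zhong [10] recently strengthened the associated extractors.

We attain the capacity for both classes. Section II explains the ideas, Section III gives the model, and Section IV states the results. Section V describes the codes and Section VI develops two tools. Sections VII–IX contain the proofs, and Section X lists what remains open.

## II. Intuition

### A. Challenges

A standard way to raise the rate is to mask the message using a short seed, and to protect only the seed and an authentication tag with a low-rate non-malleable code [4], [6], [11]. We call the short protected part the *control block* and the rest the *bulk*.

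The adversaries can overwrite the control block with a seed and a tag of their own. Bob's output then depends on both of their views. Near capacity there is too little randomness to hide the message from such a long joint function, so Bob must reject these attacks.

Rejection creates a second difficulty. Bob's test depends on the tampered bulk, which may depend on the original control block. Non-malleability of the control code concerns only its decoded value, and says nothing directly about such a test.

### B. Our approach

We first treat an intermediate model, in which the adversaries hold additive shares of the codeword and their outputs are added. Sums of this kind also arise in [8]. The model contains affine tampering, and a public random linear map reduces interleaved tampering to it with the optimal loss in rate.

The bulk is a random preimage of the message under a linear extractor, as in [12]. Its tag includes a finite field norm. By the norm-graph theorem of Kollár, Rónyai and Szabó [13], a sum of two independent sources of moderate entropy almost never has a prescribed norm. Affine-evasive sets play a related role in [5].

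If one adversary's contribution to the bulk has low entropy, the extractor hides the message. If both have high entropy, we use the norm twice. First, it confines Left's successful contributions to a short list. Membership in that list can be tested with little communication, which lets us replace the control block by a dummy. Second, after this replacement the two contributions are conditionally independent, so a forged tag is rejected.

The control code is obtained from an ordinary split-state code. Each state is encoded against short leakage, in the spirit of [14], and a norm check prevents the states from being mixed.

## III. Model

Logarithms are binary, and strings are vectors over $\mathbb F_2$. Two distributions are $\varepsilon$-close if their statistical distance is at most $\varepsilon$. We write $\|\cdot\|$ for the $\ell_1$ norm of a measure, and $[x]_j$ for the first $j$ coordinates of a field element in a fixed binary basis.

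**Code:** A code has a randomized encoder from $\mathbb F_2^k$ to $\mathbb F_2^n$ and a deterministic decoder from $\mathbb F_2^n$ to $\mathbb F_2^k\cup\{\bot\}$. Untampered codewords always decode correctly. The code is *explicit* if both algorithms run in polynomial time.

**Non-malleability:** The code has *error $\varepsilon$* against a class of attacks if every attack has a distribution $D$ on $\mathbb F_2^k\cup\{\bot,\mathsf{same}\}$ with the following property. For every message $m$, Bob's output is $\varepsilon$-close to a sample of $D$ in which $\mathsf{same}$ is replaced by $m$. By averaging, this extends to attacks that use shared or private randomness.

**Interleaved tampering:** An $(\alpha,\ell)$-interleaved attack chooses a partition of the positions into sets $A,B$, each of size at most $\alpha n$. Left sees $c_A$ and Right sees $c_B$, where $c$ is the codeword. They run a protocol with a transcript $T$ of at most $\ell$ bits. Bob receives
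$$f(c_A,T)+g(c_B,T),$$
where $f,g$ are arbitrary functions with values in $\mathbb F_2^n$. This includes rewriting the two parts separately and then applying any affine map.

**Additive tampering:** Left sees a uniform $X\in\mathbb F_2^n$ and Right sees $Y=X+c$. Bob receives $f(X)+g(Y)$, for arbitrary $f,g$. Taking $f(x)=Qx+v$ and $g(y)=Qy$ gives the affine attack $c\mapsto Qc+v$.

## IV. Main Results

**Theorem 1.** *Fix a rational $\alpha\in[1/2,1)$. For every sufficiently large $k$ there is an explicit code for $k$-bit messages with the following properties.*

1. *Its length is $k/(1-\alpha)+O(k^{3/5})$.*
2. *It has error $2^{-\Omega(k^{1/15})}$ against $(\alpha,k^{1/5}/2)$-interleaved tampering.*

**Theorem 2.** *For every sufficiently large $k$ and every integer $\lambda$ with $\log k\le\lambda\le k^{1/5}$, there is an explicit code for $k$-bit messages with the following properties.*

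1. *Its length is $k+O(\sqrt{k\lambda})$.*
2. *It has error $O(2^{-\lambda})$ against additive tampering, and hence against affine tampering.*

**Remark 1.**

*a)* The rate in Theorem 1 is optimal. With vanishing error, the rate is at most $1-\alpha+o(1)$ even if the adversary only rewrites one fixed set of $\lfloor\alpha n\rfloor$ positions [2].

*b)* Our gain is in the rate. The constant-rate affine codes of [7] have smaller error, $2^{-\Omega(k)}$. For a known partition, [8] tolerates more communication at low rate.

| Tampering class | Earlier explicit rate | This paper | Capacity |
|---|---|---|---|
| Interleaved halves | $n^{-\Omega(1)}$ [8] | $1/2-o(1)$ | $1/2$ |
| Interleaved halves, then a linear map | $n^{-\Omega(1)}$ [8] | $1/2-o(1)$ | $1/2$ |
| Affine | $\Omega(1)$ [7] | $1-o(1)$ | $1$ |

## V. Code Design and Computational Complexity

### A. Ingredients

We use four published results.

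**Fact A** (Li [7]). For every $k_0$ there is an explicit code that maps $k_0$ bits to a pair $(L,R)$ of $w$-bit strings, with $w=\Theta(k_0)$. It has error $2^{-\Omega(k_0)}$ against all attacks $(L,R)\mapsto(f(L),g(R))$.

In such a code the law of $L$ changes by at most $2^{-\Omega(k_0)}$ when the message changes. This is a known consequence of non-malleability (see [15]), and we recall the proof in the Appendix.

**Fact B** (Raz, Reingold and Vadhan [16]; see also [12]). For all $N$, $H\le N$ and $\varepsilon$, there are explicit linear maps $E_s:\mathbb F_2^N\to\mathbb F_2^j$, indexed by seeds of length $d=O(\log^3(N/\varepsilon))$, for any $j\le H-O(d)$, with the following property. If $P$ has min-entropy at least $H$ and $S$ is an independent uniform seed, then $(S,E_S(P))$ is $\varepsilon$-close to uniform.

We may assume that every $E_s$ is onto. Start with error $\varepsilon/3$. A linear image that is a proper subspace is at distance at least $1/2$ from uniform, so at most a $2\varepsilon/3$ fraction of the maps are not onto. Replace those by a projection.

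**Fact C** (Kollár, Rónyai and Szabó [13]). Let $\mathrm{Nm}:\mathbb F_{2^{tb}}\to\mathbb F_{2^b}$ be the norm. For distinct $y_1,\dots,y_t$ and any $c$, at most $t!$ elements $x$ satisfy $\mathrm{Nm}(x+y_i)=c$ for all $i$.

**Fact D** (Weil [17]). Let $q$ be a power of two, $\chi$ a multiplicative character of $\mathbb F_q$, and $a\ne0$. For every $c$,
$$\Big|\sum_{y\ne0}\chi(y)(-1)^{\mathrm{Tr}(ay^3+cy)}\Big|\le3\sqrt q .$$

### B. The control code

Encode a $k_0$-bit message as $(L,R)$ by Fact A. Put
$$b_0=40w,\qquad \kappa_0=10(w+4),\qquad h_0=2b_0+2w+\kappa_0,\qquad p=b_0+3w+h_0+1 .$$
Choose uniform $y_L\in\mathbb F_{2^p}$ and $y_R\in\mathbb F_{2^{10b_0}}$. With the norm taken to $\mathbb F_{2^{b_0}}$, output the two blocks
$$Z_L=\big(y_L,\ [y_L^3]_w+L\big),\qquad Z_R=\big(y_R,\ \mathrm{Nm}(y_R),\ [y_R^3]_w+R\big).$$
The decoder removes the two masks to obtain $\tilde L$ and $\tilde R$. If the norm entry is incorrect, it resets $\tilde R$ to $0$. It then applies the decoder of Fact A.

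**Lemma 3.** *The control code has length $O(k_0)$ and error $2^{-\Omega(k_0)}$ against additive tampering.*

We prove this in Section VII.

### C. The code of Theorem 2

Let $C$ be a constant chosen below, and set
$$\eta=2^{-\lambda},\quad r=\sqrt{k\lambda},\quad t=\lceil\sqrt{k/\lambda}\,\rceil,\quad b=\lceil(k+Cr)/t\rceil,\quad N=tb .$$
Note that $\lambda^3\le r$. For large $k$ we have $N\le2k$ and $3\lambda+1\le b\le3r$.

**Tags.** Regard $u\in\mathbb F_2^N$ both as an element of $\mathbb F_{2^{tb}}$ and as a binary polynomial $u(\cdot)$ of degree less than $N$. For a $4b$-bit key $\beta=(\beta_1,\beta_2)\in\mathbb F_{2^{2b}}^2$, define
$$\varphi_\beta(u)=\mathrm{Nm}(u)+[\beta_2\,u(\beta_1)]_b\in\mathbb F_2^b .$$
A nonzero polynomial of degree less than $N$ has fewer than $N$ roots. Hence, for $u\ne u'$,
$$\Pr_\beta[\varphi_\beta(u)=\varphi_\beta(u')]\le2^{-b}+N2^{-2b}\le2^{-b}(1+\eta^2).\tag{1}$$

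**Parameters.** We choose the remaining parameters in the following order.

| Symbol | Role | Value |
|---|---|---|
| $d$ | seed length | $O(\lambda^3)$, enough in Fact B for inputs of at most $2k$ bits and error $\eta$ |
| $\kappa$ | entropy needed by the tag | $t(\lambda+\lceil\log t\rceil)+b+\lambda+1$ |
| $J$ | list size | $2^{\kappa+5b}$ |
| $k_0$ | control message length | $O(r)$, at least $d+5b$, and satisfying (2) |
| $n_0$ | control block length | $O(k_0)$ |
| $h$ | popularity threshold | $n_0+b+\kappa+\lambda+3$ |
| $e$ | summary length | $n_0+h+1$ |

If $\varepsilon_0$ is the error of the control code, the requirement on $k_0$ is
$$\varepsilon_0+2^{-k_0}\le\eta^2\,2^{-5b}/J.\tag{2}$$
Lemma 3 allows this with $k_0=O(r)$. All of $d,\kappa,k_0,n_0,h,e$ are $O(r)$, with constants independent of $C$. Since $N-k\ge Cr$, we can fix $C$ so that
$$N-k\ge e+b+3\lambda\tag{3}$$
and so that Fact B gives onto maps $E_s:\mathbb F_2^N\to\mathbb F_2^k$ for min-entropy $N-e-\lambda$ and error $\eta$.

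**Encoder.** Given $m$, choose uniform $S$ and $\beta$, and a uniform $U\in E_S^{-1}(m)$. Put $\tau=\varphi_\beta(U)$. Let $K$ be $(S,\beta,\tau)$ padded with zeros to $k_0$ bits, and let $Z$ be its encoding under the control code. Output $(Z,U)$.

**Decoder.** Given $(\tilde Z,\tilde U)$, decode $\tilde Z$ to $\tilde K$. If $\tilde K\ne\bot$, read $(\tilde S,\tilde\beta,\tilde\tau)$ from it, and output $E_{\tilde S}(\tilde U)$ provided that $\varphi_{\tilde\beta}(\tilde U)=\tilde\tau$. In all other cases output $\bot$.

The length is $n_0+N=k+O(r)$.

### D. The code of Theorem 1

Take the preceding code with $\lambda=\lfloor k^{1/5}\rfloor$ as the inner code. Its length is $n_1=k+O(k^{3/5})$. Let $\varepsilon'=2^{-\gamma k^{1/15}}$. For a small enough constant $\gamma>0$, the seed length in Fact B for error $\varepsilon'$ and inputs of $O(k)$ bits is some $d'\le\lambda/8$.

Choose $n=(n_1+O(d'))/(1-\alpha)$, with $\alpha n$ an integer, so that Fact B gives onto maps
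$$H_s:\mathbb F_2^{n-d'}\to\mathbb F_2^{n_1}$$
for min-entropy $(1-\alpha)n-d'$ and error $\varepsilon'$.

Alice computes an inner codeword $V$ and stores $(s,c')$, where $s$ is uniform and $c'$ is uniform in $H_s^{-1}(V)$. On reading $(\tilde s,\tilde c')$, Bob applies the inner decoder to $H_{\tilde s}(\tilde c')$.

### E. Computational complexity

Binary fields can be constructed deterministically in polynomial time [18]. Apart from the algorithms of Facts A and B, the codes use only field arithmetic and Gaussian elimination. All three codes are therefore explicit, and they decode untampered codewords correctly.

## VI. Definitions and Experiments of Interest

### A. Evasive maps

A map $\varphi:\mathbb F_2^N\to\mathbb F_2^b$ is *$(\kappa,\eta)$-evasive* if $\Pr[\varphi(P+Q)=c]\le\eta$ for every $c$ and all independent $P,Q$ of min-entropy at least $\kappa$. Here $\kappa$ is an integer. The parameters in the next two lemmas are arbitrary.

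**Lemma 4.** *For $t\ge2$, the norm from $\mathbb F_{2^{tb}}$ to $\mathbb F_{2^b}$ is $\big(t(\lambda+\lceil\log t\rceil),\,2^{-\lambda}\big)$-evasive.*

*Proof.* Let $P,Q$ have min-entropy at least $\kappa$, and let $Q_1,\dots,Q_t$ be independent copies of $Q$. Two copies coincide with probability at most $\binom t2 2^{-\kappa}$. Jensen's inequality and Fact C give
$$\Pr[\mathrm{Nm}(P+Q)=c]^t\le\Pr[\forall i:\mathrm{Nm}(P+Q_i)=c]\le\Big(\tbinom t2+t!\Big)2^{-\kappa}\le t^t2^{-\kappa}.$$
Take $t$-th roots. ∎

**Lemma 5.**

*(a) Let $(P,\sigma,\mathcal E)$ and $(Q,\sigma',\mathcal E')$ be independent, where $\sigma$ and $\sigma'$ each take at most $2^j$ values and $\mathcal E,\mathcal E'$ are events. Suppose $\Pr[\mathcal E,P=x]\le2^{-H}$ and $\Pr[\mathcal E',Q=x]\le2^{-H}$ for all $x$. Let $(\sigma,\sigma')$ determine a $(\kappa,\eta)$-evasive map $\varphi$ and a value $c$. Then*
$$\Pr[\mathcal E,\ \mathcal E',\ \varphi(P+Q)=c]\le\eta+2^{1+j+\kappa-H}.$$

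*(b) Let $\varphi$ be $(\kappa,\eta)$-evasive with $b$-bit values, and let $Q$ have min-entropy at least $\kappa$. Fewer than $2^{\kappa+b}$ strings $x$ satisfy $\max_c\Pr[\varphi(x+Q)=c]>\eta$.*

*Proof.* (a) Discard each value $v$ of $\sigma$ with $\Pr[\mathcal E,\sigma=v]<2^{\kappa-H}$, and do the same for $\sigma'$. This removes probability at most $2^{1+j+\kappa-H}$. Given $\mathcal E$, $\mathcal E'$ and any remaining pair of values, $P$ and $Q$ are independent with min-entropy at least $\kappa$.

(b) Otherwise at least $2^\kappa$ such strings share the same $c$. Taking $P$ uniform on them contradicts evasiveness. ∎

With the parameters of Section V-C,
$$\varphi_\beta\text{ is }(\kappa,2\eta)\text{-evasive for every }\beta.\tag{4}$$
Indeed, the second term of $\varphi_\beta$ is linear. Apply Lemma 5(a) to the norm, taking $\sigma,\sigma'$ to be the values of that term on $P,Q$.

### B. Real and dummy experiments

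Fix a code, an additive attack and a message $m$. The *real experiment* encodes $m$, tampers, and reports the decoder's output. The *dummy experiment* encodes a uniform message $M^\circ$ and tampers. It reports $m$ if the decoder returns $M^\circ$, and otherwise reports the decoder's output.

A *rectangle* is an event of the form $\{X\in\mathcal A,\ Y\in\mathcal A'\}$.

**Lemma 6.** *Suppose a code for $k$-bit messages has error $\varepsilon$ against additive tampering. Let $\mu$ and $\mu^\circ$ be the laws of the real and dummy reports, restricted to a given rectangle without renormalization. Then $\|\mu-\mu^\circ\|=O(\varepsilon+2^{-k})$.*

*Proof.* First let the rectangle be the whole space, and let $D$ be the distribution associated with the attack. An independent sample of $D$ equals $M^\circ$ with probability at most $2^{-k}$. Both reports are therefore $(\varepsilon+2^{-k})$-close to $D$ with $\mathsf{same}$ replaced by $m$.

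For a general rectangle, let $\rho,\rho^\circ$ be its probabilities in the two experiments. Let $\pi$ be the law of the decoder's output on a uniform word. Modify the attack so that an adversary whose share lies outside its side of the rectangle outputs a fresh uniform string. Off the rectangle, the tampered word is then uniform and independent of the encoded message. The first case gives
$$\|\mu-\mu^\circ-(\rho-\rho^\circ)\pi\|=O(\varepsilon+2^{-k}).\tag{5}$$

Choose a message $o$ with $\pi(o)\le1/2$. Apply (5), with the same rectangle, to the attack that always writes a fixed encoding of $o$. At $o$ it gives $|\rho-\rho^\circ|(1-\pi(o))=O(\varepsilon+2^{-k})$. Substituting this into (5) for the original attack proves the lemma. ∎

**Corollary 7.** *Such a code has error $O(2^\ell(\varepsilon+2^{-k}))$ against additive tampering preceded by $\ell$ bits of communication.*

*Proof.* The transcripts partition the pairs of shares into at most $2^\ell$ rectangles, and the attack is additive on each. Sum Lemma 6 over them. For $D$, take the dummy experiment reporting $\mathsf{same}$ when $M^\circ$ is returned. ∎

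## VII. Proof of Non-Malleability of the Control Code

We prove Lemma 3 by reducing an additive attack $(f,g)$ to attacks covered by Fact A. The length bound is immediate.

Put $W=X+(Z_L,0)$. This string is uniform and independent of the encoder's variables, and
$$X=W+(Z_L,0),\qquad Y=W+(0,Z_R).$$
The *long part* of a word is its restriction to the positions of $y_R$.

**Summaries.** Call the long part of $f(X)$ *popular* if it is the long part of $f(x)$ for at least a $2^{-h_0}$ fraction of the strings $x$ that agree with $X$ on the right block. Define popularity for $g(Y)$ in the same way, using the strings that agree with $Y$ on the left block. On each side there are at most $2^{h_0}$ popular values, and $W$ determines their sorted list.

Left's *summary* consists of the last $b_0+w$ bits of $f(X)$ and the index of its long part in that list, or a flag if it is unpopular. Right's summary consists of all of $g(Y)$ outside the long part and the corresponding index or flag. Each summary is a function of its owner's share. Their lengths are
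$$e_L=b_0+w+h_0+1,\qquad e_R=p+w+e_L.$$
Our parameters satisfy $p=e_L+2w$ and $9b_0\ge e_R+2w$.

**Claim 8.** *The joint law of $W$ and Left's summary changes by at most $4\cdot2^{-w}$ when $L$ changes. The same holds for Right's summary when $R$ changes.*

*Proof.* Consider an additive character of the right block. If it is trivial on the last $w$ bits, its expectation on $Z_R$ does not depend on $R$. Otherwise the expectation is
$$\pm\,\mathbb E_y\big[\xi(\mathrm{Nm}(y))(-1)^{\mathrm{Tr}(ay^3+cy)}\big]$$
for some $a\ne0$ and some $\pm1$-valued function $\xi$.

Expand $\xi$ in multiplicative characters of $\mathbb F_{2^{b_0}}^*$. By Parseval and Cauchy–Schwarz, the coefficients have $\ell_1$ norm at most $2^{b_0/2}$. Fact D, together with the term $y=0$, bounds the expectation by $4\cdot2^{-9b_0/2}$. Thus the laws of $Z_R$ for two values of $R$ have Fourier coefficients that differ by at most $\delta=8\cdot2^{-9b_0/2}$.

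Fix the left block of $W$. Suppose a summary value occurs on a fraction $q_v$ of the right blocks. By Parseval, the difference of its two conditional probabilities given $W$ has $L^2$ norm at most $\delta\sqrt{q_v}$. Summing over values bounds the statistical distance by
$$\tfrac12\delta\,2^{e_R/2}\le4\cdot2^{-w}.$$
For Left, use the same argument with no norm entry and $\delta=8\cdot2^{-p/2}$. ∎

**Claim 9.** *With probability at most $3\cdot2^{-w}$, both long parts are unpopular and the tampered norm entry is correct.*

*Proof.* Fix $(W,L,R)$. The blocks $Z_L,Z_R$ are independent, and each is uniform on a set of density at least $2^{-b_0-w}$. An unpopular value therefore has probability at most $2^{b_0+w-h_0}$. By Lemma 4 the norm is $(\kappa_0,2^{-w})$-evasive. Apply Lemma 5(a), with $\sigma,\sigma'$ the norm entries of $f(X),g(Y)$. ∎

We now change the experiment in two steps, at a total cost of $O(2^{-w})$. First, set $\tilde R=0$ whenever both long parts are unpopular, using Claim 9. Second, draw $W$ and the two summaries as if $L=R=0$. Then draw $Z_L$ conditioned on $L$, $W$ and Left's summary, and draw $Z_R$ likewise, choosing arbitrarily if a condition is impossible. Since the blocks are independent given $(L,R,W)$, Claim 8 bounds the cost of this step.

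The string $W$ and the summaries are now independent of $(L,R)$. Fix them as shared randomness. Using Right's summary, $\tilde L$ is computed by a randomized function of $L$. There are three cases for $\tilde R$.

1. If Left's long part is popular, the entire right block of $f(X)$ is known. So $\tilde R$ is a randomized function of $R$.
2. If neither long part is popular, then $\tilde R=0$.
3. If only Right's long part is popular, all of $g(Y)$ is known. So the decoder's output is a randomized function of $L$ alone.

Fact A covers the first two cases, and the secrecy of $L$ covers the third. Averaging over the shared randomness proves Lemma 3. ∎

## VIII. Proof of Non-Malleability against Additive Tampering

We now prove Theorem 2. Split the shares and the tampering functions into control and bulk components, indexed by $0$ and $1$. Thus $X_0+Y_0=Z$ and $X_1+Y_1=U$. Write
$$F=f_1(X),\qquad G=g_1(Y),\qquad\tilde U=F+G.$$
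Each of $X$ and $Y$, taken alone, is uniform and independent of the encoder's variables. The experiment is symmetric in Left and Right.

In this section, $G$ is *popular* if $g_1(Y_0,\cdot)$ takes the value $G$ on at least a $2^{-h}$ fraction of $\mathbb F_2^N$. It is *spread* if it is unpopular and $g_1(Y_0,\cdot)$ takes that value on at most a $2^{2-h}$ fraction of the fibre of $E_S$ containing $Y_1$. The same terms apply to $F$.

### A. Consequences of extraction

**Claim 10.** *Let $\psi$ take at most $2^e$ values. Each of the triples*
$$(S,\ E_S(Y_1),\ \psi(Y_1))\qquad\text{and}\qquad(S,\ X_1,\ \psi(Y_1))$$
*is $2\eta$-close to the product of its three marginals. These marginals do not depend on $m$.*

*Proof.* The variables $S$ and $Y_1$ are independent and uniform. The values of $\psi$ with probability below $2^{-e-\lambda}$ have total probability at most $\eta$. Given any other value, $Y_1$ has min-entropy at least $N-e-\lambda$. This proves the assertion for the first triple.

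Given $(S,Y_1)$, the share $X_1$ is uniform in the fibre over $E_S(Y_1)+m$. Sampling from this fibre turns the first triple into the second. It also turns the first product distribution into the second. ∎

**Claim 11.** *The probability that $G$ is neither popular nor spread is at most $4\eta$. The same holds for $F$.*

*Proof.* Fix $Y_0$. Greedily group the unpopular values into at most $2^h+1$ classes, each of probability at most $2^{1-h}$. Put the popular values in one more class, and let $\psi(Y_1)$ be the class of $G$.

If $G$ is neither popular nor spread, its class is at least twice as likely within its fibre as it is overall. The set of triples (seed, fibre, class) with this property has at least twice as much mass under the true law as under the product law. By Claim 10 the two masses differ by at most $2\eta$, so the true mass is at most $4\eta$. ∎

### B. When one contribution is popular

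**Claim 12.** *The law of Bob's output, restricted to the event that $F$ or $G$ is popular, changes by $O(\eta)$ in norm when $m$ changes.*

*Proof.* Let $\psi$ consist of $g_0(Y)$ and the index of $G$ among the popular values of $g_1(Y_0,\cdot)$, or a flag if $G$ is unpopular. It takes at most $2^e$ values. By Claim 10, applied for each $Y_0$, the tuple
$$\Gamma=(Y_0,S,X_1,\psi)$$
is $2\eta$-close to a law that does not depend on $m$.

Given $(Y_0,S,X_1)$, the bulk $U$ is uniform on $2^{N-k}$ strings. By (3), except with probability $\eta$, it has min-entropy at least $b+2\lambda$ given $\Gamma$. The key $\beta$ is independent of $(\Gamma,U)$. By (1) and the leftover hash lemma, $(\beta,\tau)$ is then within
$$\tfrac12\sqrt{2^b\,2^{-b-2\lambda}+\eta^2}\le\eta$$
of uniform. So $(\Gamma,\beta,\tau)$ is $4\eta$-close to a law that does not depend on $m$.

From this tuple we can form $K$, sample $Z$, and set $X_0=Y_0+Z$, without knowing $m$. This gives $f(X)$. When $G$ is popular, $(Y_0,\psi)$ also gives $g(Y)$, and hence Bob's output. This proves the claim on the event that $G$ is popular.

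The symmetric argument reconstructs all of $Y$, so it also handles the event that $F$ is popular and $G$ is not. ∎

### C. Replacing the control block

Consider the dummy experiment for the control code. The variables $S,\beta,U,X_1,Y_1,K$ are drawn as before, but $Z$ encodes an independent uniform string $K^\circ$. We let $\tilde K$ be the report: it is $K$ if the control decoder returns $K^\circ$, and the control decoder's output otherwise.

The *type* of a value $\tilde K\ne\bot$ is
$$\theta(\tilde K)=(\tilde\beta,\ \tilde\tau,\ \mathbf 1\{\tilde K=K\}).$$
There are at most $2^{5b+1}$ types.

**Claim 13.** *Fix $(S,\beta,U,X_1)$ and a set $\mathcal A$. Suppose $Y_0$ determines a set $\Lambda\subseteq\mathbb F_2^N$ of size at most $J$, and a subset $\Lambda_\theta\subseteq\Lambda$ for each type $\theta$. Then the probabilities of the event*
$$\{X_0\in\mathcal A,\ \ \tilde K\ne\bot,\ \ F\in\Lambda_{\theta(\tilde K)}\}$$
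*in the real and dummy experiments differ by $O(\eta)$.*

*Proof.* Let $\Pi$ be an independent uniform linear map to $\log J+\lambda$ bits. Replace the last condition by $\Pi F\in\Pi\Lambda_{\theta(\tilde K)}$. This matters only if $F$ collides with a different element of $\Lambda$, which has probability at most $\eta$ in either experiment.

For fixed $\Pi$, the new event is a disjoint union, over types $\theta$ and hash values $v$, of the events
$$\{X_0\in\mathcal A,\ \Pi F=v\}\ \cap\ \{v\in\Pi\Lambda_\theta\}\ \cap\ \{\tilde K\ne\bot,\ \theta(\tilde K)=\theta\}.$$
The first two conditions form a rectangle in $(X_0,Y_0)$. The control block undergoes the additive attack given by $f_0(\cdot,X_1)$ and $g_0(\cdot,Y_1)$. There are at most $2^{5b+1}J/\eta$ events in the union, so Lemma 6 and (2) bound the total difference by $O(\eta)$. ∎

### D. When neither contribution is popular

Define two events, in both experiments.

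- $\mathcal G$: both $F$ and $G$ are unpopular, and $(\tilde K,\tilde U)=(K,U)$.
- $\mathcal B$: both $F$ and $G$ are spread, $\tilde K\ne\bot$, $\varphi_{\tilde\beta}(\tilde U)=\tilde\tau$, and $(\tilde K,\tilde U)\ne(K,U)$.

**Claim 14.** *In the dummy experiment, $\Pr[\mathcal B]=O(\eta)$.*

*Proof.* Suppose the control decoder returns $K^\circ$. Then $\mathcal B$ requires $\tilde U\ne U$ and $\varphi_\beta(\tilde U)=\varphi_\beta(U)$. In the dummy experiment $(U,\tilde U)$ is independent of $\beta$. By (1), this case has probability at most $2^{1-b}$.

Otherwise $\tilde K$ is determined by the two $n_0$-bit strings $f_0(X)$ and $g_0(Y)$. Condition on $(S,K^\circ,X_0,Y_0,E_S(X_1))$. The shares $X_1$ and $Y_1$ are now independent, and each is uniform in its fibre. Apply Lemma 5(a) and (4), with the two control strings as $\sigma,\sigma'$ and the events that $F,G$ are spread as $\mathcal E,\mathcal E'$. The resulting bound is $2\eta+2^{3+n_0+\kappa-h}\le3\eta$. ∎

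**Claim 15.** *In the real experiment, $\Pr[\mathcal B]=O(\eta)$.*

*Proof.* Condition on $(S,\beta,X_1,Y_0)$. Then $Y_1$ is uniform in the fibre $\Omega=X_1+E_S^{-1}(m)$. Partition the points of $\Omega$ at which $G$ is spread into *cells*, according to the value of
$$\big(\varphi_\beta(X_1+Y_1),\ g_0(Y_0,Y_1)\big).$$
Call a cell *large* if it has at least $2^{\kappa+2-h}|\Omega|$ points. The other cells have total probability at most $2^{b+n_0+\kappa+2-h}\le\eta$. Within a large cell, $G$ has min-entropy at least $\kappa$.

For a large cell, let $\Lambda$ be the set of strings $x$ such that, for some $\beta'$ and $c$,
$$\Pr[\varphi_{\beta'}(x+G)=c\mid Y_1\text{ is in the cell}]>2\eta .$$
Lemma 5(b) and (4) give $|\Lambda|\le2^{4b}\,2^{\kappa+b}=J$. When $Y_1$ is in no large cell, put $\Lambda=\emptyset$.

Now condition also on a large cell and on $X_0$. The cell fixes $\tau$ and hence $K$, and $X_0$ is $Y_0$ plus a fresh encoding of $K$. Therefore $Y_1$ remains uniform in the cell. Moreover $F$ and $\tilde Z=f_0(X)+g_0(Y)$ are now fixed, and so is $\tilde K$. If $F\notin\Lambda$, the tag check passes with probability at most $2\eta$. Thus
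$$\Pr[\mathcal B,\ F\notin\Lambda]\le3\eta .$$

For the event $\mathcal B\cap\{F\in\Lambda\}$, fix $(S,\beta,U,X_1)$ instead. Then $G$ and $\Lambda$ are functions of $Y_0$, and we use the same functions in the dummy experiment. Let $\mathcal A$ be the set of $X_0$ for which $F$ is spread. For $\theta=(\beta',c,i)$, put
$$\Lambda_\theta=\{x\in\Lambda:\ \varphi_{\beta'}(x+G)=c,\ \text{and }x+G\ne U\text{ if }i=1\}.$$
The event in Claim 13 is then exactly $\mathcal B\cap\{F\in\Lambda\}$. By Claims 13 and 14, its real probability is $O(\eta)$. ∎

**Claim 16.** *The real probability of $\mathcal G$ changes by $O(\eta)$ when $m$ changes.*

*Proof.* In Claim 13, let $\mathcal A$ be the set on which $F$ is unpopular. Take $\Lambda=\{U+G\}$ if $G$ is unpopular and $\Lambda=\emptyset$ otherwise. Take $\Lambda_\theta=\Lambda$ for types with last entry $1$, and $\Lambda_\theta=\emptyset$ for the rest. It follows that it suffices to consider the dummy experiment.

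There the control decoder's output is independent of $\beta$, so it equals $K$ with probability at most $2^{-4b}$. Up to this error, $\mathcal G$ says that $F$ and $G$ are unpopular, that the control decoder returns $K^\circ$, and that
$$F+X_1=G+Y_1 .$$
Replace this equality by equality under an independent uniform linear hash to $\lambda$ bits, at a cost of $\eta$.

Fix the hash and $(K^\circ,X_0,Y_0)$, which are independent of $(S,X_1,Y_1)$. The event is now a fixed function of $X_1$ and of $n_0+\lambda+1\le e$ bits computed from $Y_1$. Claim 10 completes the proof. ∎

### E. Concluding the proof of Theorem 2

On $\mathcal G$, Bob outputs $m$. If $F$ and $G$ are spread and neither $\mathcal G$ nor $\mathcal B$ occurs, he outputs $\bot$.

Run the real experiment on the all-zero message. Let $\nu$ be the law of Bob's output restricted to the event that $F$ or $G$ is popular, and let $\rho=\Pr[\mathcal G]$. These two events are disjoint, so
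$$D=\nu+\rho\,\delta_{\mathsf{same}}+(1-\|\nu\|-\rho)\,\delta_\bot$$
is a probability distribution. By Claims 11, 12, 15 and 16, Bob's output on any message $m$ is $O(\eta)$-close to $D$ with $\mathsf{same}$ replaced by $m$. ∎

## IX. Proof of Non-Malleability against Interleaved Tampering

The code of Section V-D has the length claimed in Theorem 1. Fix an $(\alpha,\ell)$-interleaved attack with $\ell\le k^{1/5}/2$. Each adversary holds at least $(1-\alpha)n-d'$ positions of $c'$.

Apply the extractor property to the source that is uniform on Left's positions of $c'$ and zero elsewhere. For all but a $2\varepsilon'$ fraction of seeds, the restriction $H_s^A$ of $H_s$ to those positions must be onto. The same holds for Right's restriction $H_s^B$. The seed is independent of the inner codeword $V$, so at a cost of $4\varepsilon'$ we may fix a seed for which both are onto.

Put $X=H_s^Ac'_A$ and $Y=H_s^Bc'_B$. Since $c'$ is uniform in $H_s^{-1}(V)$, the string $X$ is uniform and $Y=X+V$. Given $(X,Y)$, the views $c'_A$ and $c'_B$ are independent and uniform in their fibres.

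Two adversaries holding additive shares of $V$ can therefore simulate the attack.

1. Each samples its view privately from its share and the fixed seed.
2. They run the $\ell$-bit protocol and compute their outputs $(s_L,c_L)$ and $(s_R,c_R)$.
3. They exchange $s_L$ and $s_R$, so that both know $\tilde s=s_L+s_R$.
4. They output $H_{\tilde s}(c_L)$ and $H_{\tilde s}(c_R)$.

By linearity, the sum of these outputs is exactly the word that Bob passes to the inner decoder. The simulation uses at most $\ell+2d'\le3\lambda/4+1$ bits of communication. Theorem 2 and Corollary 7 bound the error by
$$4\varepsilon'+O\big(2^{3\lambda/4}(2^{-\lambda}+2^{-k})\big)=2^{-\Omega(k^{1/15})}.$$
This proves Theorem 1. ∎

## X. Conclusion and Future Directions

Explicit non-malleable codes attain the capacity against two interleaved states, so not knowing the partition costs nothing in rate. They also attain rate one against affine tampering.

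Three questions remain. Our reduction uses two parts, and does not give rates above $1/2$ for unknown partitions into many small parts. Our error at capacity is not exponentially small, because of the seed length in Fact B. Finally, the redundancy $\sqrt{k\lambda}$ comes from balancing the length of the norm against the entropy it needs, and better explicit evasive maps may reduce it.

## Appendix: Secrecy of One State

Consider a split-state code with at least five messages and error $\varepsilon<1/2$. We show that the laws of $L$ under any two messages $m_0,m_1$ are $2\varepsilon$-close.

Suppose some message $o\notin\{m_0,m_1\}$ has a codeword $(x,y)$ for which some $(x',y)$ does not decode to $o$. For a set $\mathcal A$, replace $R$ by $y$, and replace $L$ by $x$ if $L\in\mathcal A$ and by $x'$ otherwise. The output is $o$ exactly when $L\in\mathcal A$. Under both messages, $\Pr[L\in\mathcal A]$ is therefore within $\varepsilon$ of $D(o)$, as required.

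Otherwise, for every message outside $\{m_0,m_1\}$, the right state of any codeword forces the decoder's output. Take three such messages $o,o',o''$ and a codeword $(x,y)$ of $o$. Replacing $y$ by a right state of $o'$ changes the output. The preceding argument, with the states exchanged, shows that the laws of $R$ under $o'$ and $o''$ are $2\varepsilon$-close. Their supports are disjoint, which is a contradiction. ∎
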